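\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\p{\partial}
\def\X{\mathcal X}
\def\F{\mathcal F}
\def\CP{\mathbb{CP}}

\title{\large\bf The $16$th Hilbert problem on algebraic limit cycles\\
in the presence of dicritical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Llibre, Ram\'irez and Sadovskaia asked how many algebraic limit cycles a planar polynomial vector field of degree $m$ can have, and predicted a quadratic answer. The quadratic bounds obtained so far rest on a bound for the degree of the invariant curves, and no such bound exists once the curves may pass through dicritical singularities.

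We attach a local weight to each dicritical singularity. For a finite node it is the Baum--Bott index. If the total weight $\kappa$ is less than $(m+1)^2$, we prove that there are at most $12(m+1)^3/(m+1-\sqrt\kappa)$ algebraic limit cycles, whatever the degrees and the singularities of the curves. The order $m^2$ is optimal, and $(m+1)^2$ is the least weight of a vector field with a rational first integral. In the same range we solve the Poincar\'e problem with a linear bound, up to one exceptional curve whose presence forces Liouvillian integrability.

\medskip
\noindent{\bf Key words and phrases:} algebraic limit cycles, 16th Hilbert problem, Poincar\'e problem, dicritical singularities, Bogomolov instability.
\end{abstract}

\section{Introduction and statement of the main results}\label{s1}

Let
\begin{equation}\label{e1}
\X=p(x,y)\frac{\p}{\p x}+q(x,y)\frac{\p}{\p y}
\end{equation}
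be a vector field with coprime $p,q\in\mathbb R[x,y]$ and degree $m=\max\{\deg p,\deg q\}\ge2$. By an {\it invariant curve} we mean a curve $f=0$, with $f\in\mathbb C[x,y]$, such that $f$ divides $\X f$. A limit cycle lying on an invariant curve is called {\it algebraic}. Llibre, Ram\'irez and Sadovskaia \cite{LRS} singled out the following part of Hilbert's 16th problem.

\medskip
\noindent{\bf Problem.} {\it Bound the number of algebraic limit cycles of \eqref{e1} in terms of $m$.}
\medskip

They conjectured that the maximum is $1+(m-1)(m-2)/2$, and proved this bound when the invariant curves are generic. In \cite{LRS1} they gave a quartic bound for nonsingular curves. Zhang \cite{Zh} proved the conjectured bound for nodal curves, and a quadratic bound when no invariant curve contains a {\it dicritical} singularity, that is, a point with infinitely many invariant branches. Barreira and Valls \cite{BV} recently bounded the number of irreducible curves that carry limit cycles. The preprint \cite{OA}, which we do not use, asserts that the number of all limit cycles is bounded in terms of $m$. That number grows at least like $m^4$ \cite{Lu}, so a quadratic bound has to use algebraicity.

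Zhang's proofs combine Harnack's theorem with the degree bounds of Cerveau and Lins Neto \cite{CL} and Carnicer \cite{Ca}. This method cannot reach dicritical singularities. Indeed Chen, Fang and Zhang \cite{CFZ} found cubic systems with a star node and algebraic limit cycles of every even degree. Our aim is to allow dicritical singularities, even a positive proportion of all the singular points, and to put no restriction on the degree, the genus or the branches of the curves.

We measure dicritical singularities as follows. Let $\F$ be the foliation of $\CP^2$ defined by $\X$, let $L_\infty$ be the line at infinity, and let $P$ be a singular point of $\F$. Take a holomorphic one--form $\omega_P$ with an isolated zero that defines $\F$ near $P$. If $L_\infty$ is invariant and contains $P$, divide $\omega_P$ by a local equation of $L_\infty$. Reduce the singularity by blow--ups \cite{Se}. For each non--invariant exceptional curve $E$, let $a_E$ be the order of vanishing along $E$ of the pull--back of $\omega_P$. The {\it weight} of $P$ is
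\[
\kappa(P)=\min\,(-R^2),
\]
where $R$ runs over the real combinations of exceptional curves over $P$ in which each non--invariant $E$ has the coefficient $a_E$. Blowing up regular or non--dicritical points does not change this minimum, so it does not depend on the reduction. In the usual cases it is read from the eigenvalues $\lambda_1,\lambda_2$ at $P$.
\begin{itemize}
\item A non--dicritical point has weight $0$.
\item A nondegenerate dicritical point is a linearizable node with $\lambda_1/\lambda_2\in\mathbb Q_{>0}$. In the affine plane its weight is the Baum--Bott index $(\lambda_1+\lambda_2)^2/(\lambda_1\lambda_2)$. A star node has weight $4$.
\item On an invariant line at infinity such a node has weight $\lambda_1/\lambda_2$, where $\lambda_1$ is the eigenvalue along $L_\infty$.
\end{itemize}
The {\it dicritical weight} $\kappa$ of $\X$ is the sum of the weights of the singular points, real or complex, that lie on the closure of some invariant curve $f=0$. It is at most the sum over all singular points, which can be computed without knowing any invariant curve. The non--dicritical case has $\kappa=0$.

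\begin{theorem}\label{t1}
For vector fields \eqref{e1} of degree $m$ the following hold.
\begin{itemize}
\item[$(a)$] If $\kappa<(m+1)^2$, the number of algebraic limit cycles is at most
\[
\frac{12\,(m+1)^3}{m+1-\sqrt\kappa}.
\]
\item[$(b)$] For each $m\ge4$ there is a vector field with $\kappa=0$ and at least $(m-2)(m-3)/2$ algebraic limit cycles.
\end{itemize}
\end{theorem}

So for each fixed $\varepsilon\in(0,1)$, the maximal number of algebraic limit cycles of the vector fields with $\kappa\le(1-\varepsilon)(m+1)^2$ has the order $m^2$ predicted in \cite{LRS}. Statement $(b)$ is only a perturbation of a construction of Christopher \cite{Ch}.

Our second result concerns the Poincar\'e problem \cite{Po}, which asks for a bound on the degree of the invariant curves.

\begin{theorem}\label{t2}
Suppose that $\kappa<(m+1)^2$, and set $\rho=(m+1)^2/(m+1-\sqrt\kappa)$. Then $\X$ has finitely many irreducible invariant curves, and one of the following holds.
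\begin{itemize}
\item[$(a)$] The sum of their degrees is at most $11\rho$.
\item[$(b)$] There is one of them, $f=0$, such that the sum of the degrees of the others is at most $6\rho$, and $\X$ has an integrating factor $f^{-2}\exp\int\vartheta$. Here $\vartheta$ is a closed rational one--form without pole along $f=0$. In particular $\X$ has a Liouvillian first integral.
\end{itemize}
\end{theorem}

Alternative $(b)$ is needed. The cubic systems of \cite{CFZ} with limit cycles of degree at least four have $\kappa\le6$, see the appendix. The threshold $(m+1)^2$ cannot be raised in Theorem \ref{t2}. A generic Hamiltonian vector field has $m+1$ nodes of weight $m+1$ at infinity, so it has $\kappa=(m+1)^2$ and infinitely many invariant curves. For nondegenerate singularities, the fact that a rational first integral needs a large weight goes back to the relations in \cite{Po}.

Earlier degree bounds in the dicritical case involve the singularities of the unknown curve \cite{CC} or its genus \cite{PS}, and Lins Neto \cite{LN} showed that local data alone do not suffice in general. Cousin, Lins Neto and Pereira \cite{CLP} obtained effective bounds for foliations already known to be Liouvillian integrable. Huang, Liu and Zhang \cite{HLZ} gave an algorithm that detects rational first integrals, but it gives no bound for isolated invariant curves.

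The two theorems have the following concrete consequence.

\begin{corollary}\label{c1}
Let $\Lambda\ge1$. Suppose that $\F$ has at most $(m+1)^2/(4\Lambda+12)$ dicritical singularities, all nondegenerate and with $1/\Lambda\le\lambda_1/\lambda_2\le\Lambda$. Then $\X$ has at most $24(m+1)^2$ algebraic limit cycles. If $\X$ has no Liouvillian first integral, its invariant curves have total degree at most $22(m+1)$.
\end{corollary}

We do not solve the Problem in full. We obtain no bound when $\kappa\ge(m+1)^2$, and our constants say nothing about the exact value conjectured in \cite{LRS}.

The main step is Theorem \ref{t4}, which holds for every $\kappa$. It says that an invariant curve of large self--intersection produces an integrating factor. We attach to the curve a vector bundle of rank two and, as in Reider's method \cite{Re}, apply Bogomolov's instability theorem. The limit cycles on the exceptional curve are then counted without using its degree.

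Section \ref{s2} contains the estimates on invariant curves. In Section \ref{s3} we prove the results stated above. The appendix constructs the surface on which we work and computes an example.

\section{Degree and self--intersection of invariant curves}\label{s2}

We use \cite{Br} for the basic theory of foliations on surfaces. Write $M=m+1$ and $\omega_0=q\,dx-p\,dy$. Let $S$ be obtained from $\CP^2$ by blow--ups and let $H$ be the pull--back of a line. We still write $\F$ for the foliation on $S$. Its normal bundle is $N_\F$ and its canonical bundle is $K_\F=K_S+N_\F$.

Let $\Delta$ be the union of the invariant exceptional curves, together with the strict transform of $L_\infty$ if that line is invariant. It is a normal crossing divisor. Put
\[
A=N_\F-\Delta .
\]
The foliation has degree $m$ if $L_\infty$ is invariant, and $m-1$ otherwise. In both cases
\[
A\cdot H=M,\qquad K_\F\cdot H\le m-1 .
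\]
Dividing a local generator of $N_\F^*$ by a reduced equation of $\Delta$ gives a logarithmic form $\omega$ with isolated zeros. These forms define a section of $\Omega^1_S(\log\Delta)\otimes A$. We denote by $\mu$ the length of its zero scheme. Its residue along a component $E$ of $\Delta$ is a nonzero section of $A|_E$, which vanishes at each singular point of $\F$ on $E$ where $\Delta$ is smooth. Hence
\begin{equation}\label{e2}
\#\{\text{singular points of $\F$ on $E$ at which $\Delta$ is smooth}\}\le A\cdot E .
\end{equation}

A singular point is {\it elementary} if it has a nonzero eigenvalue. The next result is proved in the appendix.

\begin{proposition}\label{p1}
The surface $S$ can be chosen so that the following hold.
\begin{itemize}
\item[$(a)$] The strict transforms of the irreducible invariant curves of $\X$ are smooth and pairwise disjoint. Each singular point of $\F$ on such a curve is elementary and non--dicritical, and it is a smooth point of $\Delta$ at which the curve crosses $\Delta$ transversally.
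\item[$(b)$] There is an effective real divisor $B$ supported on $\Delta$ such that $A+B=MH-R$, where $R$ is exceptional and $R^2=-\kappa$. The number $g=A\cdot B$ satisfies
\[
g\ge0,\qquad A^2=M^2-\kappa-g,\qquad g+6\mu\le 6M^2 .
\]
Moreover $\mu\le m^2$.
\end{itemize}
\end{proposition}

We fix this surface, and identify invariant curves with their strict transforms. Near a point $P$ of an irreducible invariant curve $C$ there are coordinates $(z,w)$ with $C=\{w=0\}$ and
\begin{equation}\label{e3}
\omega=U\,dw+wV\,\theta ,
\end{equation}
where $U,V$ are holomorphic. Here $\theta=dz$ if $P\notin\Delta$, while $\Delta=\{z=0\}$ and $\theta=dz/z$ if $P\in\Delta$. Let $i_P$ be the order of $U|_C$ at $P$. The forms $U\,dw|_C$ define a nonzero section of $(A-C)|_C$, so
\begin{equation}\label{e4}
A\cdot C-C^2=\sum_{P\in C}i_P .
\end{equation}
The number $i_P$ is the colength of $(U,w)$, which is at most that of $(U,wV)$. Since the curves are disjoint, the sum of the $i_P$ over all of them is at most $\mu$.

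\begin{lemma}\label{l1}
Suppose that $\kappa<M^2$. If $\Gamma$ is a sum of distinct irreducible invariant curves of total degree $n$, then
\[
(M-\sqrt\kappa)\,n\le 6M^2+\max\{\Gamma^2,0\}.
\]
\end{lemma}

\begin{proof}
By \eqref{e4} we have $A\cdot\Gamma\le\Gamma^2+\mu$. By \eqref{e2} and Proposition \ref{p1}$(a)$ we have $\Gamma\cdot E\le A\cdot E$ for each component $E$ of $\Delta$, so $B\cdot\Gamma\le g$. Therefore $(MH-R)\cdot\Gamma\le\Gamma^2+6M^2$.

The class $nH-\Gamma$ is exceptional and has square $\Gamma^2-n^2$. The intersection form is negative definite on exceptional classes, so the Cauchy--Schwarz inequality gives
\[
Mn-\sqrt\kappa\,\sqrt{n^2-\Gamma^2}\le\Gamma^2+6M^2 .
\]
This proves the lemma when $\Gamma^2\ge0$. When $\Gamma^2<0$ we may assume that $2n\ge M$. Then $\sqrt\kappa\sqrt{n^2-\Gamma^2}\le\sqrt\kappa\,(n-\Gamma^2/(2n))\le\sqrt\kappa\,n-\Gamma^2$, and the lemma follows again.
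\end{proof}

It remains to control the self--intersection. We use the following theorem of \cite{Bo}, see also \cite{Re}.

\begin{theorem}[Bogomolov]\label{t3}
Let $\mathcal E$ be a vector bundle of rank two on a smooth complex projective surface, with $c_1^2>4c_2$. Then there is a subsheaf $\mathcal O(-D)\subset\mathcal E$ such that the class $\xi'=-c_1-2D$ satisfies $\xi'^2\ge c_1^2-4c_2$ and has positive intersection with every ample class.
\end{theorem}

\begin{theorem}\label{t4}
Let $C=\{f=0\}$ be an irreducible invariant curve with $C^2>4M^2+\kappa/3$. Then there is a closed rational one--form $\vartheta$, without pole along $C$, such that $\exp(\int\vartheta)\,\omega_0/f^2$ is closed. Near a general point of $C$ the primitives of this last form are meromorphic.
\end{theorem}

\begin{proof}
{\it Step 1: a vector bundle.} The local generators of $\mathcal O(2C-A)$ are the forms $\varphi=\omega/w^2$, where $w$ is a local equation of $C$. Let $\mathcal J$ be the bundle of rank three whose local sections, relative to a generator $\varphi$, are the pairs
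\[
(t,\eta)\in\mathcal O_S\oplus\Omega^1_S(\log\Delta).
\]
When $\varphi$ is multiplied by a unit $j$, the pair $(t,\eta)$ is replaced by $(t,\eta-t\,dj/j)$. The condition
\begin{equation}\label{e5}
t\,d\varphi+\eta\wedge\varphi=0
\end{equation}
does not depend on $\varphi$. In the coordinates of \eqref{e3}, write $\eta=\alpha\theta+\beta\,dw$, and let $\p$ be $\p_z$ or $z\p_z$, dual to $\theta$. Then \eqref{e5} reads
\begin{equation}\label{e6}
tW+\alpha U-\beta wV=0,\qquad\text{where } W=\p U+V-wV_w .
\end{equation}
Along $C$ we impose the second condition
\begin{equation}\label{e7}
tU_w+\beta U=0\quad\text{on } w=0 .
\end{equation}
It says that $\big(t(z,0)+\beta(z,0)w\big)\varphi$ has no residue on the discs $z=\text{const}$. This property is preserved by a change of generator and by a change of parameter on the discs.

Given \eqref{e5}, it does not depend on the discs either. Indeed, near a regular point of $\F$ on $C$, choose a local first integral $h$ vanishing simply on $C$ and take $\varphi=dh/h^2$. For any transverse discs, \eqref{e5} and \eqref{e7} together say that
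\begin{equation}\label{e8}
\eta\in\mathcal O_S\cdot h\,dh .
\end{equation}

So the two conditions define a coherent subsheaf $\mathcal E\subset\mathcal J$ of rank two. A section of $\mathcal J$ that satisfies them off a finite set satisfies them everywhere. Thus $\mathcal E$ is reflexive, and hence locally free.

The sections of $\mathcal E$ with $t=0$ are the multiples of $(0,w\omega)$. With $\xi=A+C$, the map $(t,\eta)\mapsto t$ therefore gives an exact sequence
\[
0\longrightarrow\mathcal O(-\xi)\longrightarrow\mathcal E\longrightarrow\mathcal I\longrightarrow0,
\]
where $\mathcal I$ is an ideal sheaf. Let $\mathcal I_0$ be the ideal generated by the two coefficients of $\omega$. Off $C$, equation \eqref{e5} can be solved for every $t\in\mathcal I_0$. On $C$ we have $\mathcal I_0=(U,wV)$, and \eqref{e6}, \eqref{e7} have the solutions
\[
(t,\alpha,\beta)=(U^2,\,-UW-wVU_w,\,-UU_w),\qquad(wU,\,-wW,\,0),\qquad(w^2V,\,0,\,wW).
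\]
So $\mathcal I\supset\mathcal I_0^2$. As $\mathcal I_0$ is a local complete intersection of colength $\mu$, its square has colength $3\mu$. Hence $c_1(\mathcal E)=-\xi$ and $c_2(\mathcal E)\le3\mu$.

\smallskip
{\it Step 2: instability.} By \eqref{e4} we have $\xi^2\ge A^2+3C^2$. Proposition \ref{p1}$(b)$ gives $g+12\mu\le12M^2$, so
\[
c_1^2-4c_2\ge M^2-\kappa-g+3C^2-12\mu>M^2 .
\]
Theorem \ref{t3} provides a nonzero section $(t,\eta)$ of $\mathcal E(D)$, where $\xi'=\xi-2D$ satisfies $\xi'^2>M^2$ and $\xi'\cdot H\ge0$. By the Hodge index theorem,
\begin{equation}\label{e9}
\xi'\cdot H>M .
\end{equation}
If $t$ were zero, then $D-\xi$ would be effective and $\xi'\cdot H\le-\xi\cdot H<0$. So $t$ is a nonzero section of $\mathcal O(D)$. Since $\xi\cdot H=M+C\cdot H$, inequality \eqref{e9} gives $2D\cdot H<C\cdot H$. Hence $t$ does not vanish identically on $C$.

\smallskip
{\it Step 3: closedness.} The local forms $\vartheta=\eta/t$ have no pole along $C$, and they differ from each other by logarithmic derivatives. So $d\vartheta$ is a global form, and $t^2d\vartheta=t\,d\eta-dt\wedge\eta$ is a holomorphic section of $K_S+\Delta+2D$. By \eqref{e8} this section vanishes along $C$. It is therefore a section of
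\[
K_S+\Delta+2D-C=K_\F-\xi' .
\]
By \eqref{e9} this class has negative intersection with the nef class $H$. Thus $d\vartheta=0$.

Now take $\vartheta$ relative to the rational generator $\omega_0/f^2$. Equation \eqref{e5} says that $\exp(\int\vartheta)\,\omega_0/f^2$ is closed. By \eqref{e8}, near a general point of $C$ this form is a constant multiple of $(1+O(h^2))\,dh/h^2$. So its primitives contain no logarithm.
\end{proof}

\begin{corollary}\label{c2}
Suppose that $\kappa<M^2$. Then either the irreducible invariant curves have total degree at most $11\rho$, or one of them, $C$, has $C^2>5M^2$ and the others have total degree at most $6\rho$. In the second case Theorem \ref{t4} applies to $C$.
\end{corollary}

\begin{proof}
The curves are disjoint, so by the Hodge index theorem at most one has positive self--intersection. Every finite sum $\Gamma$ of the others has $\Gamma^2\le0$, and so has degree at most $6\rho$ by Lemma \ref{l1}. If no curve has self--intersection above $5M^2$, the sum $\Gamma$ of all the curves has $\Gamma^2\le5M^2$, and Lemma \ref{l1} gives the bound $11\rho$. Finally $5M^2>4M^2+\kappa/3$.
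\end{proof}

\section{Proofs of the main results}\label{s3}

We need the structure theorem for transversely affine foliations \cite{CP}, which we state for the plane.

\begin{theorem}[Cousin and Pereira]\label{t5}
Suppose that $d\omega_0+\eta\wedge\omega_0=0$ for some closed rational one--form $\eta$. Then $\X$ has an integrating factor that is algebraic over $\mathbb C(x,y)$, or $\F$ is the pull--back of a Riccati foliation by a rational map.
\end{theorem}

We also use two standard facts.
\begin{itemize}
\item[(F1)] If $\omega$ is a holomorphic form with isolated zeros, and $\eta$ is a closed meromorphic form with $d\omega+\eta\wedge\omega=0$, then the polar curves of $\eta$ are invariant. Indeed, near a regular point $\omega=j\,dh$ with $j$ a unit, and then $\eta+dj/j=c(h)\,dh$ for some meromorphic function $c$.
\item[(F2)] A periodic orbit with a nonconstant meromorphic first integral in a complex neighborhood is not a limit cycle. Its return map preserves a nonconstant meromorphic germ, so it has finite order. Being real and increasing, it is the identity.
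\end{itemize}

\subsection{Proof of Theorem \ref{t1}}

\noindent$(a)$. The coordinate $x$ attains a maximum and a minimum on each periodic orbit, and $p$ vanishes at these two points. By B\'ezout's theorem an invariant curve of degree $n$ contains at most $mn/2$ periodic orbits. So in the first case of Corollary \ref{c2} there are at most $11m\rho/2<12M\rho$ algebraic limit cycles, as required.

In the second case let $C=\{f=0\}$ be the curve with $C^2>5M^2$, and let $\vartheta$ be given by Theorem \ref{t4}. Let $\Gamma$ be the union of the other invariant curves, and let $d\le6\rho$ be its degree. We shall prove that the number $N$ of limit cycles on $C$ satisfies
\begin{equation}\label{e10}
N\le\max\{m^2+md/2,\ 9M^2\}.
\end{equation}
Since $\rho\ge M$, this gives $N+md/2\le12M\rho$, which is statement $(a)$. We may assume that $N>0$, and then $f$ can be taken real.

We first claim that
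\begin{equation}\label{e11}
k\vartheta\ne dG/G\quad\text{for all integers $k\ge1$ and all rational functions $G\ne0$.}
\end{equation}
Suppose otherwise, and let $P$ be a singular point of $\F$ on $C\subset S$. We use the coordinates \eqref{e3}, where $\theta=dz/z$, and take $\vartheta$ relative to the generator $\omega/w^2$. By (F1) its only possible pole near $P$ is $\Delta$. So $\vartheta=\alpha\,dz/z+\beta\,dw$ with $\alpha,\beta$ holomorphic and $\alpha(P)\in\mathbb Q$. Equation \eqref{e6} with $t=1$ gives $V(P)=-\alpha(P)U(P)$. The vector field $zU\p_z-wV\p_w$, which generates $\F$, thus has the eigenvalues $U(P)$ and $\alpha(P)U(P)$.

As $P$ is elementary, $U(P)\ne0$. A node with two transverse separatrices is linearizable, and it is dicritical if its eigenvalue ratio is rational. So $\alpha(P)\le0$. The Camacho--Sad formula \cite{CS} now gives $C^2=\sum_P\alpha(P)\le0$. This contradiction proves \eqref{e11}.

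\medskip
\noindent{\it Case} 1. {\it $\X$ has an algebraic integrating factor.} Let $k$ be its degree over $\mathbb C(x,y)$ and $G$ its norm. Then $G^{1/k}$ is also an integrating factor. So the closed rational form
\[
\Omega=\vartheta-2\,\frac{df}{f}-\frac1k\,\frac{dG}{G}
\]
satisfies $\Omega\wedge\omega_0=0$. It is nonzero by \eqref{e11}, and it has at most a simple pole along $C$. Passing to its real or imaginary part, we may assume that it is real. The quotient $\Omega/\omega_0$ is a rational integrating factor, so its zeros and poles in the affine plane lie on $C\cup\Gamma$. Hence $\Omega=\lambda\,df/f+\Omega_0$, where $\lambda\in\mathbb R$ and $\Omega_0$ is regular off $\Gamma$.

The curves $C$ and $\Gamma$ meet in the affine plane only at zeros of $\X$. If $\lambda=0$, then $\Omega$ is holomorphic near each periodic orbit on $C$ and has zero period along it, and (F2) gives $N=0$. So $\lambda\ne0$.

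We now use Rolle's theorem in the manner of Khovanskii \cite{Kh}. The polynomial $p$ changes sign on each periodic orbit. So for a general small $\epsilon\ne0$ the curve $Y=\{p=\epsilon\}$ is smooth, has no invariant component, and meets each of the $N$ limit cycles at least twice. It contains no zero of $\X$, and its real part has at most $m$ unbounded components. Hence the real points of $Y\cap C$ cut out at least $2N-m$ open arcs of $Y$ with both ends on $C$.

At most $md$ of these arcs meet $\Gamma$. On each of the others the function $\lambda\log|f|+\int\Omega_0$ tends to the same infinite limit at both ends, so it has a critical point. There $\X$ is tangent to $Y$, that is, $\X p=0$. The curve $Y$ has at most $m(2m-1)$ such points. Thus $2N-m\le md+m(2m-1)$, which gives \eqref{e10}.

\medskip
\noindent{\it Case} 2. {\it $\X$ has no algebraic integrating factor.} Then $\eta=\vartheta-2\,df/f$ is the only closed rational form with $d\omega_0+\eta\wedge\omega_0=0$, since the difference of two such forms is a closed multiple of $\omega_0$. In particular $\vartheta$ is real.

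\smallskip
{\it Step 1: a linear equation.} There is no rational first integral. So by Theorem \ref{t5} and L\"uroth's theorem there are algebraically independent $u,v\in\mathbb C(x,y)$ such that $\F$ is defined by
\[
\omega'=dv+\big(a_2(u)v^2+a(u)v+b(u)\big)\,du,
\]
with rational $a_2,a,b$. We may choose $u$ so that $\mathbb C(u)$ is algebraically closed in $\mathbb C(x,y)$.

Write $\omega'=G\omega_0$. The normalized trace of $\eta-dG/G$ to $\mathbb C(u,v)$ defines a flat meromorphic connection on the normal bundle of the Riccati foliation. This bundle has degree two on the lines $u=\text{const}$, so the connection has a pole on each of them. By (F1) the Riccati equation has an algebraic solution, possibly $v=\infty$. Two distinct algebraic solutions would give an algebraic integrating factor. So the solution is unique, and hence rational. Moving it to $v=\infty$, we get $a_2=0$, and the equation
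\begin{equation}\label{e12}
\frac{dv}{du}+a(u)v+b(u)=0
\end{equation}
has no finite algebraic solution.

The function $J=\exp\int a\,du$ is an integrating factor of $\omega'$. So the uniqueness of $\eta$ gives
\begin{equation}\label{e13}
\vartheta=a(u)\,du+\frac{dG_1}{G_1}
\end{equation}
for a rational function $G_1$. By \eqref{e11}, at some $c_0\in\CP^1$ the form $a\,du$ has a multiple pole or a residue outside $\mathbb Q$.

We can take $u$ real. Let $\bar u$ be obtained by conjugating the coefficients of $u$. Since $\vartheta$ is real, \eqref{e13} shows that $a(u)\,du$ is the logarithmic derivative of a rational function on a general level curve of $\bar u$. In view of the singularity at $c_0$, this forces $u$ to be constant on that curve. So $\mathbb C(u)$ is stable under conjugation, and by L\"uroth's theorem over $\mathbb R$ it has a real generator.

\smallskip
{\it Step 2: the special values of $u$.} For $c\in\CP^1$, let $o(c)$ be the least $k\ge1$ such that all solutions of \eqref{e12} are meromorphic at $\tau=0$ after the substitution $u-c=\tau^k$. Here $u-\infty$ means $1/u$, and $o(c)=\infty$ if there is no such $k$. We call $c$ {\it special} if $o(c)>1$. The number $s$ of special values is finite, and $o(c_0)=\infty$.

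A non--invariant component of the fibre $u=c$ in $\CP^2$ has multiplicity $k\ge o(c)$. Indeed, near a general point of it we have $u-c=\tau^k$, where $\tau$ is a coordinate on each leaf. The restrictions of $v$ to the leaves are solutions of \eqref{e12} that are meromorphic in $\tau$. They are not all equal, and every solution is an affine combination of two distinct ones.

Let $e$ be the degree of $u$. The tangency divisor of $\F$ with the pencil $u$ has degree at most $2e+m-1$. It contains a fibre component of multiplicity $k$ at least $k-1$ times, and at least $k$ times if the component is invariant. In both cases this is at least $k(1-1/o(c))$. Hence
\begin{equation}\label{e14}
\chi\,e\le m-1,\qquad\text{where }\ \chi=\sum_c\Big(1-\frac1{o(c)}\Big)-2 .
\end{equation}
Counts of this kind are classical, compare \cite{Po,CLP}.

\smallskip
{\it Step 3: the position of the limit cycles.} Let $\gamma\subset C$ be a periodic orbit. No irreducible invariant curve other than $C$ meets $\gamma$. All components of the fibre $u=c_0$ are invariant, and by \eqref{e13} none of them is $C$. So $\gamma$ avoids this fibre, and hence the base points of $u$. Thus $u$ is a holomorphic map near $\gamma$, and $u(\gamma)\subset\mathbb{RP}^1$.

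We have $o(c)<\infty$ for every $c\in u(\gamma)$. If $u$ is not constant on $C$, this follows from Step 2, because a non--invariant component of the fibre $u=c$ meets $\gamma$. If $u=c$ on $C$, write $u-c=\tau^k$ near a general point of $C$. By \eqref{e13} the function $J$ is meromorphic in $\tau$. By the last assertion of Theorem \ref{t4} the first integral $Jv+\int bJ\,du$ is meromorphic. So $\int bJ\,du$ is meromorphic in $\tau$, and so are all the solutions $(\text{const}-\int bJ\,du)/J$ of \eqref{e12}.

Suppose that $u(\gamma)\ne\mathbb{RP}^1$ and that $u(\gamma)$ contains at most one special value. Choose a topological disc in $\CP^1$ that contains $u(\gamma)$ and no further special value. On a finite cyclic cover of this disc, branched at most at the special value, all solutions of \eqref{e12} are single valued and meromorphic. Take two of them, $v_0\ne v_1$. Some elementary symmetric function of the branches of $(v-v_0)/(v_1-v_0)$ is a nonconstant meromorphic first integral near $\gamma$. By (F2), $\gamma$ is not a limit cycle.

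Since $N>0$, it follows that $u$ is not constant on $C$. Let $r$ be the degree of $u|_C$. The complement of the special values in $\mathbb{RP}^1$ has at most $s$ components, and we mark one point in each. By the last paragraph, $u$ takes a marked value on every limit cycle in $C$. Hence
\[
N\le sr .
\]

{\it Step 4: the count when $\chi>0$.} One of the $o(c)$ is infinite. So either $s=3$ and $\chi\ge1/6$, or $s\ge4$ and $\chi\ge(s-3)/2$. In both cases $s\le18\chi$, and \eqref{e14} gives $se\le18(m-1)$.

Blow up $\CP^2$ until $u$ becomes a morphism, with general fibre $\Phi$. On this surface $(m+2)H-N_\F$ is effective, so $N_\F\cdot\Phi\le(m+2)e$. The divisor of $\omega'$ represents $-N_\F$. Consider an irreducible curve on which $u$ is not constant. If $v$ has a pole along it, then $\omega'$ has a pole of order at least two. Otherwise $\omega'$ is regular at a general point of the curve and restricts to a nonzero form on it, because \eqref{e12} has no finite algebraic solution. The invariant curve $C$ must be of the first kind. Therefore $2r\le N_\F\cdot\Phi\le(m+2)e$, and
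\[
N\le sr\le9(m-1)(m+2)\le9M^2 .
\]

{\it Step 5: the count when $\chi\le0$.} Now $s\le3$. We claim that $a\,du$ has a multiple pole. Otherwise at least two of its residues lie outside $\mathbb Q$, and since $\chi\le0$ these two points are the only special values. The monodromy of \eqref{e12} is then generated by one affine map with multiplier different from $1$. Its fixed point is a single valued solution. This solution has moderate growth, because the poles of $a\,du$ are simple. So it is rational, contrary to Step 1.

Let $c$ be a multiple pole, and let $P\in C\subset S$ be a point where $u|_C$ takes the value $c$ with multiplicity $j$. By \eqref{e13} the form $\vartheta|_C$, taken relative to any local generator, has a pole of order at least $j+1$ at $P$. On the other hand \eqref{e6} gives $\vartheta|_C=-(W/U)\,\theta$, which has a pole of order at most $i_P+1$. So $j\le i_P$. Summing over $P$ we get $r\le\mu\le m^2$, and $N\le3m^2$. This proves \eqref{e10} and statement $(a)$.

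\medskip
\noindent$(b)$. By Harnack's construction there is a nonsingular real curve $C=\{f=0\}$ of degree $m-1$, transverse to $L_\infty$, with at least $(m-2)(m-3)/2$ ovals in $\mathbb R^2$. Put $\X_f=-f_y\p_x+f_x\p_y$. Following \cite{Ch}, choose $h=x-c$ without zeros on or inside the ovals, and consider $\X_0=h\X_f+f\p_x$. Each oval is a periodic orbit of $\X_0$ with characteristic exponent
\[
\oint f_x\,dt=\oint\frac{dy}{h}=\pm\iint\frac{dx\,dy}{h^2}\ne0 .
\]

Let $\mathcal T$ be the bundle of vector fields on $\CP^2$ tangent to $C\cup L_\infty$. The bundle $\mathcal T(m-2)$ is generated by $f\p_x$, $f\p_y$, $\X_f$, $x\X_f$ and $y\X_f$. Hence the sections of $\mathcal T(m-1)$ realize all $1$--jets at every point. These sections are the polynomial vector fields of degree at most $m$ that leave $C$ invariant.

At a dicritical point the linear part is nilpotent or has a positive rational eigenvalue ratio, so it satisfies $\mathrm{tr}^2=\lambda\det$ for some $\lambda\in\mathbb Q$. Stratify $\CP^2$ by the normal crossing curve $C\cup L_\infty$. At a point of a stratum of dimension $j$, the vanishing of the vector field imposes $j$ conditions on a section, and the equation $\mathrm{tr}^2=\lambda\det$ imposes one more. So outside a countable union of proper subvarieties, the sections have degree $m$, isolated zeros and no dicritical point. Real sections of this kind exist arbitrarily close to $\X_0$, and the ovals of $C$ remain hyperbolic limit cycles for them. $\Box$

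\subsection{Proofs of Theorem \ref{t2} and Corollary \ref{c1}}

Theorem \ref{t2} follows from Corollary \ref{c2} and Theorem \ref{t4}. Under the hypotheses of Corollary \ref{c1}, each dicritical point has weight at most $\Lambda+3$. So $\kappa\le M^2/4$ and $\rho\le2M$, and Theorems \ref{t1} and \ref{t2} give the two bounds. $\Box$

\section{Appendix}\label{sa}

\subsection{Proof of Proposition \ref{p1}}

We recall some facts on elementary singular points, see \cite{Br}. Such a point is dicritical exactly when it is a linearizable node $az\p_z+bw\p_w$ with coprime positive integers $a,b$. In this proof the word {\it node} refers only to these points. Any other elementary point has at most two separatrices, which are smooth and transverse. Blowing it up gives an invariant exceptional curve and singular points that are again elementary and non--dicritical.

We blow up only over the singular points that lie on the closure of an invariant curve of $\X$, and we proceed in three stages.
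\begin{enumerate}
\item Blow up non--elementary points until none is left \cite{Se}. Call the resulting surface $S_1$.
\item Resolve each node by the Euclidean algorithm. The last exceptional curve is the only non--invariant one.
\item Blow up once each remaining singular point that is not on $\Delta$.
\end{enumerate}
Every singular point on an invariant curve of $\X$ is now elementary and non--dicritical, and one of its separatrices lies in $\Delta$. This proves $(a)$.

\smallskip
{\it The divisor $B$.} Let $R$ be the sum of the divisors that realize the weights. By minimality $R$ is orthogonal to the invariant exceptional curves. Along a non--invariant exceptional curve $E$, the exceptional divisor $MH-A$ has the coefficient $a_E$. Hence $MH-R=A+B$, with $B$ supported on the invariant exceptional curves. For each such curve $E$ we have $B\cdot E=-A\cdot E\le0$ by \eqref{e2}. By negative definiteness $B$ is effective. From $(A+B)\cdot B=0$ we get $g=-B^2\ge0$ and $A^2=M^2-\kappa-g$.

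Let $Q\in S_1$ be a node resolved in stage 2. We choose the linearizing coordinates so that the branches of $\Delta$ at $Q$ are axes. Let $c_Q$ be the order of $\omega$ along the non--invariant curve $E_Q$ over $Q$. It equals $a+b$, $b$ or $0$ according as $\Delta$ is empty, $\{z=0\}$ or $\{zw=0\}$ near $Q$. Put $\kappa_Q=c_Q^2/(ab)$. We claim that
\begin{equation}\label{e15}
\sum_Q\kappa_Q\le\kappa .
\end{equation}
Let $\sigma:S\to S_1$ be the projection, and write $A+B=\sigma^*\sigma_*(A+B)-R'$. Since $B$ is effective and does not contain $E_Q$, the coefficient of $R'$ along $E_Q$ is at least $c_Q$. Contracting the other curves over $Q$ gives the weighted blow--up, on which $E_Q^2=-1/(ab)$. So $-R'^2\ge\sum\kappa_Q$. As $(\sigma_*(A+B))^2\le M^2$ and $(A+B)^2=M^2-\kappa$, we obtain \eqref{e15}. The equality $E_Q^2=-1/(ab)$ also gives the weights of nodes listed in Section \ref{s1}.

\smallskip
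{\it The effect of one blow--up.} We have
\[
\mu=c_2\big(\Omega^1_S(\log\Delta)\otimes A\big)=\chi_{\rm top}(S\setminus\Delta)+A\cdot K_\F .
\]
On $\CP^2$ this equals $m^2$ or $m^2-m+1$, and $A\cdot\Delta\le M$.

Blow up a singular point lying on $k$ branches of $\Delta$. Let $l$ be the order, along the new curve $E$, of the pull--back of a generator of $N_\F^*$. It is the multiplicity of the singular point if $E$ is invariant, and one more otherwise. Then $K_\F$ becomes $K_\F-(l-1)E$, the class $A$ becomes $A-\nu E$, and $\mu$ decreases by $\delta$, where
\[
\begin{array}{c|cc|cc}
&\multicolumn{2}{c|}{E\text{ invariant }(l\ge1)}&\multicolumn{2}{c}{E\text{ not invariant }(l\ge2)}\\
k&\nu&\delta&\nu&\delta\\ \hline
0&l+1&l^2&l&l^2-l-1\\
1&l&l(l-1)&l-1&l(l-2)\\
2&l-1&(l-1)^2&l-2&(l-1)(l-2)
\end{array}
\]
In all cases $\delta\ge0$. So on the final surface $\mu+\sum\delta\le m^2$, and in particular $\mu\le m^2$. Also $\sum\nu^2=M^2-A^2=\kappa+g$.

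The number $A\cdot\Delta$ increases only when $k=0$ and $E$ is invariant, and then it increases by $\nu$. Define the {\it cost} of the blow--up to be $\nu^2+\nu$ in this case, and $\nu^2$ otherwise. The table shows that the cost is at most $6\delta$, and at most $\delta$ when $k=2$. The only exception is $k=\nu=1$, where the cost is $1$ and $\delta=0$. We call such a blow--up {\it free}. Its centre has a nonzero linear part and lies on exactly one branch of $\Delta$.

\smallskip
{\it The free blow--ups.} There are none in stage 3. At a free blow--up of stage 1, the foliation is generated by $z\alpha\,\p_z+(z+\beta)\,\p_w$, where $\Delta=\{z=0\}$, $\alpha(0)=0$ and $\beta$ vanishes to order two. In the chart $z=z_1w$, the origin is a corner of the new $\Delta$ and has zero linear part. It is blown up later, with $k=2$ and $\delta\ge1$. We transfer the cost $1$ to that blow--up, whose cost is then still at most $6\delta$.

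In stage 2, a node $Q$ at a corner of $\Delta$ needs no free blow--up. A node off $\Delta$, with $a\le b$, needs $\lceil b/a\rceil-1\le\kappa_Q$ of them. A node with $\Delta=\{z=0\}$ needs $\lceil b/a\rceil\le\kappa_Q+1$. By \eqref{e2}, the number of nodes of this last kind is at most the value of $A\cdot\Delta$ on $S_1$. This value is at most $M$ plus the increases of $A\cdot\Delta$ in stage 1, and those were included in the costs.

Adding up and using \eqref{e15}, we obtain
\[
\kappa+g=\sum\nu^2\le6\sum\delta+M+\sum_Q\kappa_Q\le6(m^2-\mu)+M+\kappa .
\]
Hence $g+6\mu\le6m^2+M\le6M^2$. This proves $(b)$. $\Box$

\subsection{An example}

Chen, Fang and Zhang \cite{CFZ} consider the cubic systems
\[
\dot x=\lambda x+xF-yG,\qquad\dot y=\lambda y+yF+xG,
\]
where $F=c(x^2+y^2)-2kbxy$ and $G=(a+b)x^2+(a-b)y^2$. For $a>b>0$, $\lambda c<0$ and an integer $k\ge1$, they prove that there is a limit cycle on an irreducible curve of degree $2k+2$.

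The origin is a star node. The other singular points lie on the four invariant lines $(x^2+y^2)G=0$, and each line has two finite ones and one at infinity. On the lines $G=0$ the eigenvalue ratios are not real. On the lines $x\pm iy=0$ the finite points have the ratio $-1/(k+1)$, and at infinity the eigenvalue along $L_\infty$ is $2/(k+1)$ times the transverse one. So
\[
\kappa\le4+\frac4{k+1}\le6<16=(m+1)^2 .
\]
Theorem \ref{t1} therefore applies to the whole family, although the degrees of its limit cycles are unbounded.

\end{document}
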